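# Polymorphisms Suffice: Weak Homomorphisms for Valued Promise CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barto, Butti, Kazda, Viola, and Živný proved that a homomorphism between the plurimorphisms of two valued promise CSPs yields a polynomial-time reduction. We derive the same conclusion from a strictly weaker hypothesis, a *weak homomorphism*, which refers to polymorphisms only.

The simplest weak homomorphisms characterize gadget reductions. The general ones reach further: both Gap Label Cover and Unique Games map to the projection minion. The reduction theorem uses the basic PCP theorem. The homomorphism for Unique Games uses two combinatorial ingredients of the recent proof of the Unique Games Conjecture.

## 1 Introduction

When does one approximation problem reduce to another? For the decision versions of constraint satisfaction problems (CSPs) and promise CSPs (PCSPs), algebra gives a useful answer. Each problem has a minion of polymorphisms, and gadget reductions correspond exactly to minion homomorphisms [3, 7]. Other conditions on minions capture further reductions, such as those of Barto and Kozik [6] and consistency reductions [5, 10]. These results do not involve payoffs.

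Barto, Butti, Kazda, Viola, and Živný [4] extended the theory to *valued* PCSPs, a class that contains Gap Label Cover and Unique Games. Their polymorphisms resemble those of Brown-Cohen and Raghavendra [9]. Their main theorem derives a reduction from a *valued minion homomorphism*, which must preserve certain families of polymorphisms called *plurimorphisms*. They asked whether plurimorphisms are needed and how to characterize gadget reductions. The goal they singled out was a weaker notion of homomorphism that accounts for the hardness of Gap Label Cover, or even of Unique Games, by mapping it to the projection minion.

We introduce such a notion and prove three results.

1. A weak homomorphism yields a polynomial-time reduction (Theorem 3.4). Every valued minion homomorphism gives a weak one, and weak homomorphisms compose. Their definition mentions only polymorphisms, so polymorphisms determine the complexity.
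2. A special case, *decoding of order one*, is equivalent to the existence of a gadget reduction (Theorem 4.2). Here gadgets may share variables and depend on the weights of the instance. Already this case is strictly more general than the theorem of [4].
3. For every $\epsilon>0$ and suitable fixed alphabets, Gap Label Cover with gap $(1,\epsilon)$ and Unique Games with gap $(1-\epsilon,\epsilon)$ have weak homomorphisms to the projection minion (Theorems 5.2 and 5.3).

Results 1 and 3 together imply the PCP theorem, and we do not give a new proof of it. Its basic form, a constant gap for 3SAT [1], is used once, in the last step of Theorem 3.4. The sufficiency of polymorphisms and results 2 and 3 do not depend on it.

We assume neither parallel repetition nor the hardness of Unique Games. For Theorem 5.3 we quote the expansion theorem of Khot, Minzer, and Safra [16], the latent alphabet gadget from OpenAI's proof of the Unique Games Conjecture [19], and the algebraic form of Håstad's theorem [13] proved in [4].

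Section 2 recalls the framework. Sections 3, 4, and 5 prove the three results in turn.

## 2 Valued Promise CSP

The material in this section is from [4].

### 2.1 Preliminaries

Arities of functions are finite nonempty sets. Probabilities and numerical parameters are rational. We write $\nu|S$ for a distribution conditioned on $S$, and $\xi(\nu)$ for its image under a map $\xi$. Polynomial-time many-one reducibility is denoted by $\le$.

Signatures are finite and multi-sorted, and maps between sorted sets preserve sorts. The set $A^N$ consists of the maps from $N$ into a single sort $A_t$.

A *valued structure* $\mathbf A$ has a finite domain $A$ with nonempty sorts. It interprets each symbol $\phi$ as a payoff function $\phi^{\mathbf A}$ with values in $\mathbb Q\cup\{-\infty\}$, not all $-\infty$. A *payoff formula* is a sum $\Phi=\sum_i w_i\phi_i(\mathbf x_i)$ with weights $w_i\ge0$. Its value $\Phi^{\mathbf A}(h)$ at an assignment $h$ is computed with $0\cdot(-\infty)=-\infty$. Tuples and assignments of finite value are *feasible*.

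**Definition 2.1 (Valued PCSP).** Let $T=(\mathbf A,\mathbf B,c,s)$. A formula $\Phi$ of total weight $w$ is a *yes-instance* if $\max\Phi^{\mathbf A}\ge cw$, and a *no-instance* if $\max\Phi^{\mathbf B}<sw$. We call $T$ a *template* if no formula is both. The problem $\mathrm{PCSP}(T)$ is to tell the two cases apart.

In general arguments we shift the payoffs so that $c=s=0$.

**Example 2.2.** In the following templates $\mathbf A=\mathbf B$, and the payoff functions are the indicators of the listed relations.

- $\mathrm{3SAT}(c,s)$ has the eight ternary clauses on $\{0,1\}$.
- $\mathrm{3LIN}(c,s)$ has the equations $x+y+z=0$ and $x+y+z=1$ over $\mathbb F_2$.
- $\mathrm{GLC}_{D,E}(c,s)$ has two sorts $D,E$ and the graphs of all maps $D\to E$.
- $\mathrm{UG}_W(c,s)$ is the same with $D,E$ copies of $W$, using only bijections.

The *crisp* versions use payoffs $0,-\infty$ in place of $1,0$, with $c=s=0$.

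### 2.2 Polymorphisms

The *minor* of $f:A^N\to B$ along $\pi:N\to N'$ is $f^{(\pi)}(\mathbf a)=f(\mathbf a\circ\pi)$. An $N$-ary *relation-matrix pair* $(\phi,M)$ is a symbol together with a matrix whose columns, indexed by $N$, are feasible for $\phi^{\mathbf A}$. A *test* $\rho$ gives each such pair a nonnegative weight. It defines the formula
$$\Phi_\rho=\sum_{(\phi,M)}\rho(\phi,M)\,\phi(\mathrm{rows}(M))$$
over the variables $A^N$, terms of weight zero included.

Let $\mathcal M_T^{(N)}$ be the set of functions $f:A^N\to B$ that are feasible for $\Phi_\rho$. It does not depend on $\rho$. These sets are closed under minors and form the *minion* $\mathcal M_T$.

An $N$-ary *weighting* is a pair $(\mu,\nu)$ of distributions on $N$ and on $\mathcal M_T^{(N)}$. Put
$$\mu[\rho]=\mathbb E_{n\sim\mu}\Phi_\rho^{\mathbf A}(\mathrm{proj}_n),\qquad \nu[\rho]=\mathbb E_{f\sim\nu}\Phi_\rho^{\mathbf B}(f).$$

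**Definition 2.3 (Polymorphisms).** For $\kappa\ge0$, a weighting is a *$\kappa$-polymorphism* if $\nu[\rho]\ge\kappa\mu[\rho]$ for all tests. The collection $\mathrm{Pol}(T)$ of *polymorphisms* is the union over all $\kappa$. A *plurimorphism* is a finite family of $\kappa$-polymorphisms with a common $\kappa$.

**Proposition 2.4 ([4, Section 3.3]).**

(a) A weighting is a polymorphism if and only if $\mu[\rho]\ge0$ implies $\nu[\rho]\ge0$ for every test $\rho$.

(b) Let $(h_n)_{n\in N}$ be feasible assignments of a formula $\Phi$ in $\mathbf A$. For $f\in\mathcal M_T^{(N)}$, the assignment $h_f(x)=f((h_n(x))_n)$ is feasible in $\mathbf B$. If $(\mu,\nu)\in\mathrm{Pol}(T)$ and $\mathbb E_\mu\Phi^{\mathbf A}(h_n)\ge0$, then $\mathbb E_\nu\Phi^{\mathbf B}(h_f)\ge0$.

The *support* of $T$ consists of the functions that have positive probability in some polymorphism. A *valued minion homomorphism* from $T$ to $T'$ is a distribution $\Xi$ on minor-preserving maps between their supports such that $(\mu,\nu)\mapsto(\mu,\Xi(\nu))$ sends plurimorphisms to plurimorphisms. The main theorem of [4] says that then $\mathrm{PCSP}(T')\le\mathrm{PCSP}(T)$, provided $T$ has a no-instance.

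## 3 Weak homomorphisms and reductions

A function of arity $N^m$ can be thought of as answering $m$ constraints at once. We call the $m$ factors *slots*. A decoder extracts the answer in one slot and uses the other slots as advice.

For $\pi:N\to N'$ and $i\in[m]$, let $f^{(\pi,i)}$ be the minor of $f$ along the map $N^m\to N'\times N^{[m]\setminus\{i\}}$ that applies $\pi$ in slot $i$. When $N'$ is a singleton, this map forgets slot $i$, and we write $f^{(-i)}$.

**Definition 3.1 (Decoder).** Let $\mathcal M,\mathcal M'$ be minions and $F\subseteq\mathcal M^{(N^m)}$. A *slice* of $F$ in slot $i$ is a class of the equivalence $f_1^{(-i)}=f_2^{(-i)}$ on $F$. A *decoder* on $F$ into $\mathcal M'$ is a triple $(i,S,\xi)$, where $S$ is a slice in slot $i$ and $\xi:S\to\mathcal M'^{(N)}$ satisfies
$$f_1^{(\pi_1,i)}=f_2^{(\pi_2,i)}\ \Longrightarrow\ \xi(f_1)^{(\pi_1)}=\xi(f_2)^{(\pi_2)}\tag{D}$$
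for all $f_1,f_2\in S$ and $\pi_1,\pi_2:N\to N'$. If $F$ is the support of $\nu$, the *output* of the decoder is $\xi(\nu|S)$.

When $\mathcal M'$ consists of functions from $A'$ to $B'$, condition (D) holds for every map of the form
$$\xi(f)(\mathbf a)=\lambda_t\big(f^{(\mathbf a,i)}\big)\qquad(\mathbf a:N\to A'_t),\tag{1}$$
with arbitrary $\lambda_t$. Indeed, $\xi(f)^{(\pi)}(\mathbf b)=\lambda_t(f^{(\mathbf b\pi,i)})$ is determined by $\mathbf b$ and $f^{(\pi,i)}$.

**Definition 3.2 (Decoding).** A weighting $(\mu,\nu)$ of arity $N^m$ is *regular* if $\mu$ has full support and is invariant under permutations of the slots. Let $\bar\mu$ be its marginal on one slot. The weighting *decodes to* $(\bar\mu,\nu')$ if $\nu'$ is a convex combination of outputs of decoders. It *decodes into* $\mathrm{Pol}(T')$ if it decodes to a member of $\mathrm{Pol}(T')$.

We write $\mathrm{Pol}(T)\rightsquigarrow\mathrm{Pol}(T')$ if for every $N$ there is $m$ such that every regular polymorphism of $T$ of arity $N^m$ decodes into $\mathrm{Pol}(T')$. The decoding has *order one* if $m=1$ always works.

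Let $\mathbb P$, the *projection minion*, be the collection of polymorphisms of crisp 3SAT. These are all the weightings of projections. Its approximate versions are $\mathbb P_\delta=\mathrm{Pol}(\mathrm{3SAT}(1,1-\delta))$. A weak homomorphism may make small errors, but only when it decodes to projections.

**Definition 3.3 (Weak homomorphism).** There is a *weak homomorphism* from $\mathrm{Pol}(T)$ to $\mathrm{Pol}(T')$ if for every $N$ and $\delta>0$ there is $m$ such that every regular polymorphism of $T$ of arity $N^m$ decodes into $\mathrm{Pol}(T')$ or into $\mathbb P_\delta$.

**Theorem 3.4 (Reductions via weak homomorphisms).** Let $T,T'$ be templates, and let $T$ have a no-instance. If there is a weak homomorphism from $\mathrm{Pol}(T)$ to $\mathrm{Pol}(T')$, then $\mathrm{PCSP}(T')\le\mathrm{PCSP}(T)$.

This contains the theorem of [4]. A minor-preserving map restricts to a decoder on each slice, and
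$$\Xi(\nu)=\sum_{\xi,S}\Xi(\xi)\,\nu(S)\,\xi(\nu|S).$$
So a valued minion homomorphism gives a decoding of order one.

### 3.1 Basic properties

**Lemma 3.5 (Decoding and tests).** A regular weighting $(\mu,\nu)$ of arity $N^m$ decodes into $\mathrm{Pol}(T')$ if and only if, for every $N$-ary test $\rho$ for $T'$ with $\bar\mu[\rho]\ge0$, some decoder has an output $\nu'$ with $\nu'[\rho]\ge0$.

*Proof.* Necessity follows from Proposition 2.4(a) by averaging. For sufficiency, the tests with $\bar\mu[\rho]\ge0$ and total weight at most one form a rational polytope containing $0$. There are finitely many decoders, and at least one by the case $\rho=0$. The minimax theorem gives a single convex combination $\nu'$ of outputs with $\nu'[\rho]\ge0$ on the whole polytope. Apply Proposition 2.4(a). ∎

**Lemma 3.6 (Composition).** The relation $\rightsquigarrow$ is transitive, and so is the existence of a weak homomorphism.

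*Proof.* Let $\Omega=(\mu,\nu)$ be regular of arity $N^{mm'}=(N^{m'})^m$. Suppose that, viewed as having $m$ slots, it decodes to $\Omega'=(\mu',\nu')$. Then $\Omega'$ is regular with $m'$ slots. We claim that $\Omega$ decodes to every weighting to which $\Omega'$ decodes.

Write $\nu'$ as a combination, with positive coefficients, of outputs of decoders $(i,S,\xi)$. Let $(i',S',\xi')$ be a decoder on the support of $\nu'$. Its output is a convex combination of the distributions $\xi'\xi(\nu|\xi^{-1}(S'))$ with $\xi^{-1}(S')\ne\emptyset$.

Two functions that agree after forgetting the small slot $(i,i')$ also agree after forgetting slot $i$. If they lie in $S$, then by (D) their images under $\xi$ agree after forgetting $i'$. Hence $\xi^{-1}(S')$ is a union of slices in slot $(i,i')$. On each of them $\xi'\xi$ satisfies (D), by (D) for $\xi$ and then for $\xi'$. This proves the claim.

For transitivity, given $N$, take $m'$ from the second relation and $m$ from the first, applied to $N^{m'}$. For weak homomorphisms there is one more case, $\Omega'\in\mathbb P_\delta$. Then $\Omega'$ decodes to its minor on the first slot, which again lies in $\mathbb P_\delta$. ∎

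### 3.2 Patterns

Plurimorphisms arise in [4] because different constraints of an instance need different weightings. We avoid them by making all constraints alike.

**Definition 3.7 (Pattern).** A *pattern* is a payoff formula $\Pi$ over a set $Z$. A *$\Pi$-instance with denominator $Q$* is a formula $\sum_{u\in U}w_u\Pi(\mathbf x_u)$. Here each $\mathbf x_u:Z\to X$ substitutes variables, and the $w_u$ are positive multiples of $1/Q$ with sum one.

**Lemma 3.8 (Bundling).** Over a fixed signature, every formula can be rewritten in polynomial time as a $\Pi$-instance with the same values. The pattern $\Pi$ has a bounded number of constraints, and no variable occurs in it twice.

*Proof.* Group the constraints by their symbol and by whether their weight is zero. Let group $k$ have symbol $\phi_k$ and total weight $p_k$. Put $\Pi=\sum_kp_k\phi_k(\mathbf z_k)$, with distinct variables. An index $u$ picks one constraint from each group. Let $w_u$ be its probability when the picks are independent and proportional to weight, or uniform if $p_k=0$. Every constraint then occurs, with its original total weight. ∎

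### 3.3 The reduction

We treat several source problems at once. As in [4], the weights come from Farkas' lemma. The instance is built on tuples of constraints, as in the crisp setting of [5, 6].

**Proposition 3.9 (Simultaneous reduction).** Let $T,T_1,\dots,T_r$ be templates, and let $T$ have a no-instance. Suppose that for every $N$ there is $m$ such that every regular polymorphism of $T$ of arity $N^m$ decodes into some $\mathrm{Pol}(T_j)$. Then from instances $\Phi_j$ of the $T_j$ one can compute in polynomial time an instance $\Psi$ of $T$ such that

- if all $\Phi_j$ are yes-instances, then so is $\Psi$;
- if all $\Phi_j$ are no-instances, then so is $\Psi$.

*Proof.* Let $\mathbf A_j,\mathbf B_j$ be the structures of $T_j$.

*Preparation.* By Lemma 3.8, let $\Phi_j$ be a $\Pi_j$-instance. Passing to the product of the index sets, we may assume that all $\Phi_j$ share the index set $U$, the weights $w_u$, and a denominator $Q_0$. Take disjoint unions of the variable sets, so that each $u$ comes with one map $\mathbf x_u:Z\to X$.

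If some $\Pi_j^{\mathbf A_j}$ has only negative values, then $\Phi_j$ is not a yes-instance, and we output a fixed no-instance. Otherwise consider the assignments $n$ of $Z$ that are feasible for all $\Pi_j^{\mathbf A_j}$. Call a distribution on them *admissible* if $\mathbb E\,\Pi_j^{\mathbf A_j}(n)\ge0$ for all $j$. Admissible distributions form a nonempty polytope. Let $\mu_0$ be the average of its vertices and $N$ the support of $\mu_0$. Then $N$ contains the support of every admissible distribution. Take $m$ for this $N$.

Let $Q'$ be a common denominator of the finite values of all $\Pi_j^{\mathbf B_j}$, and let $C\ge0$ bound these values from above. Choose $0<\zeta<1$ with $\zeta C<(1-\zeta)/(Q_0Q')$. We pad the instances as follows. Each $u$ gets weight $(1-\zeta)w_u$. For each $u$ and $n\in N$ we add an index $(u,n)$ with fresh variables and weight $\zeta w_u\mu_0(n)$.

A no-instance had all values at most $-1/(Q_0Q')$, so it remains a no-instance. If all $\Phi_j$ are yes-instances, extend their witnesses by assigning $n$ to the copy $(u,n)$. For the resulting assignment $h$, the distribution $\mu_1$ of $h\mathbf x_u$ is admissible and has support $N$. From now on $U$ and $w$ refer to the padded instances, and $Q$ is their denominator. Put $\theta=1/(Q^mQ')$.

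*Two polytopes.* For $z\in Z$ let $\pi_z(n)=n(z)$. For $f'\in\mathcal M_{T_j}^{(N)}$ put
$$\beta_j(f')=\Pi_j^{\mathbf B_j}\big(z\mapsto f'(\pi_z)\big).$$
This value is finite by Proposition 2.4(b).

Let $G$ be the polytope of slot-invariant distributions on $N^m$ with admissible marginal and all probabilities at least $\theta$. It contains $\mu_0^{\otimes m}$.

For nonempty $F\subseteq\mathcal M_T^{(N^m)}$, let $R_F$ be the polytope of distributions $\nu$ on $F$ that have all probabilities at least $\theta$ and satisfy
$$\sum_{f\in S}\nu(f)\,\beta_j(\xi(f))\le-\theta\tag{2}$$
for every $j$ and every decoder $(i,S,\xi)$ on $F$ into $\mathcal M_{T_j}$. Let $R$ be the convex hull of all the $R_F$.

We claim that no $(\mu,\nu)\in G\times R$ is a polymorphism of $T$. Such a polymorphism would be regular, so it would decode into some $\mathrm{Pol}(T_j)$. By Proposition 2.4(b), some decoder $(i,S,\xi)$ on the support of $\nu$ would make the left side of (2) nonnegative. But $\nu$ is a combination, with positive coefficients, of points of polytopes $R_F$. For each such $F$, either $S\cap F$ is empty or the decoder restricts to a decoder on $F$. The second case occurs at least once, so the left side of (2) is negative. This proves the claim.

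*The test.* We look for an $N^m$-ary test $\rho$ for $T$ such that
$$\mu[\rho]\ge0\ \text{ for the vertices }\mu\text{ of }G,\qquad \nu[\rho]\le-1\ \text{ for the vertices }\nu\text{ of all }R_F.\tag{3}$$
If there were none, Farkas' lemma would give $a_\mu,b_\nu\ge0$ with $\sum b_\nu=1$ and $\sum b_\nu\nu[\rho]\ge\sum a_\mu\mu[\rho]$ for all tests. With $\kappa=\sum a_\mu$, this is a $\kappa$-polymorphism in $G\times R$; when $\kappa=0$, use any point of $G$. So $\rho$ exists.

Since $|N|$ is bounded, so are $m$, the dimensions of the polytopes, and their numbers of inequalities. All numbers have polynomial length. Hence $\rho$ can be found in polynomial time.

*The instance.* For each $\mathbf u\in U^m$ take a fresh copy of $\Phi_\rho$ with weight $w_{u_1}\cdots w_{u_m}$. An assignment of their sum is a family $(f_{\mathbf u})$ of $N^m$-ary functions. An identity between two minors is a set of equalities between variables. We obtain $\Psi$ by merging variables so as to impose the following, whenever $\mathbf u$ and $\mathbf u'$ agree outside slot $i$:

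(M1) $f_{\mathbf u}^{(-i)}=f_{\mathbf u'}^{(-i)}$;

(M2) $f_{\mathbf u}^{(\pi_z,i)}=f_{\mathbf u'}^{(\pi_{z'},i)}$ if $\mathbf x_{u_i}(z)=\mathbf x_{u'_i}(z')$.

*Completeness.* Let $f_{\mathbf u}$ be the projection onto $(h\mathbf x_{u_1},\dots,h\mathbf x_{u_m})$. This family satisfies (M1) and (M2). Its value $\mu_1^{\otimes m}[\rho]$ is nonnegative because $\mu_1^{\otimes m}\in G$.

*Soundness.* Suppose that all $\Phi_j$ are no-instances, and let $(f_{\mathbf u})$ be feasible for $\Psi$ in $\mathbf B$. Let $\nu$ be the distribution of $f_{\mathbf u}$ and $F$ its support. The value of the assignment is $\nu[\rho]$, so by (3) it suffices to show $\nu\in R_F$. The probabilities on $F$ are at least $Q^{-m}\ge\theta$.

Take a decoder $(i,S,\xi)$ on $F$ into $\mathcal M_{T_j}$. By (M1), whether $f_{\mathbf u}\in S$ does not depend on $u_i$. Fix the other entries of $\mathbf u$ so that $f_{\mathbf u}\in S$. By (M2) and (D), the rule
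$$\mathbf x_{u_i}(z)\mapsto\xi(f_{\mathbf u})(\pi_z)=\xi(f_{\mathbf u})^{(\pi_z)}(\mathrm{id})$$
is a well-defined assignment of $\Phi_j$ in $\mathbf B_j$. Its value $\sum_{u_i}w_{u_i}\beta_j(\xi(f_{\mathbf u}))$ is therefore negative. Summing over the other entries with their weights, the left side of (2) is a negative multiple of $\theta$. Thus $\nu\in R_F$. ∎

The case $r=1$ already shows that $\mathrm{Pol}(T)\rightsquigarrow\mathrm{Pol}(T')$ gives a reduction. In particular, polymorphisms determine the complexity.

*Proof of Theorem 3.4.* By the PCP theorem [1], there is $\delta>0$ such that every language in NP reduces to $\mathrm{PCSP}(\mathrm{3SAT}(1,1-\delta))$. The yes-instances of $T'$ form a language in NP. Given an instance $\Phi_1$ of $T'$, let $\Phi_2$ be its image under this reduction. If $\Phi_1$ is a yes-instance or a no-instance, then so is $\Phi_2$. Apply Proposition 3.9 with $T_1=T'$ and $T_2=\mathrm{3SAT}(1,1-\delta)$. ∎

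## 4 Gadget reductions

For decodings of order one, the reduction theorem has a converse.

**Definition 4.1 (Gadget reduction).** Let $\Pi$ be a pattern for $T'$ over $Z$. A *gadget* for $\Pi$ has a set $V_0$ of shared variables, a set $V_*$ of private variables, and a set $V_t$ for each sort $t$ of $T'$. It consists of a formula $\Gamma$ for $T$ and a set of equalities, both over
$$V_0\sqcup V_*\sqcup\{(z,v):z\in Z,\ v\in V_{\mathrm{sort}(z)}\}.$$
It turns $\Phi=\sum_uw_u\Pi(\mathbf x_u)$ into $\Gamma(\Phi)=\sum_uw_u\Gamma_u$. In the copy $\Gamma_u$, the shared variables are kept, the private ones are fresh, and $(z,v)$ becomes $(\mathbf x_u(z),v)$. Variables are then merged according to the equalities of all copies.

We say that $T'$ *gadget-reduces* to $T$ if for every $\Pi$ and $Q$ some gadget preserves yes-instances and no-instances among the $\Pi$-instances with denominator $Q$.

This includes the usual replacement of each symbol by a fixed gadget, with or without shared variables. It is more liberal, since the gadget may depend on $\Pi$ and $Q$. We assume nothing about its size or computability.

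**Theorem 4.2 (Characterization of gadget reductions).** Let $T,T'$ be templates, and let $T$ have a no-instance. The following are equivalent.

(i) $\mathrm{Pol}(T)\rightsquigarrow\mathrm{Pol}(T')$ with order one.

(ii) $T'$ gadget-reduces to $T$.

*Proof.* Assume (i), and run the proof of Proposition 3.9 with $r=m=1$ on the given pattern. Its bounded size was used only for the running time. The choices of $N,\mu_0,\zeta,\rho$ depend only on $\Pi$ and the denominator.

The gadget consists of a main copy of $\Phi_\rho$ with weight $1-\zeta$ and further copies with weights $\zeta\mu_0(n)$, all on private variables. Take $V_0=A$ and $V_t=A^{A'_t}$. The equalities identify the unary minor of every copy with $V_0$, and the $\pi_z$-minor of the main copy with $\{z\}\times V_{\mathrm{sort}(z)}$. This produces $\Psi$. If $\Pi^{\mathbf A'}$ has only negative values, the gadget is instead a fixed no-instance on private variables.

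Assume (ii). Let $(\mu,\nu)$ be an $N$-ary polymorphism of $T$ with $\mu$ of full support. Let $\rho$ be a test for $T'$ with $\mu[\rho]\ge0$. We find a decoder as required by Lemma 3.5. Take $\Pi=\Phi_\rho$, over $Z=A'^N$. Let $Q$ be a common denominator of $\mu$ and of the distributions $\nu|S$ for all slices $S$. Let $\Gamma$ be a gadget for $\Pi$ and $Q$.

The formula $\Phi_0=\sum_n\mu(n)\Pi(\mathrm{proj}_n)$ over the variables $A'$ is a yes-instance, since the identity has value $\mu[\rho]$. Let $h$ witness that $\Gamma(\Phi_0)$ is a yes-instance. Its restrictions $h_n$ to the copies are feasible, satisfy the equalities, and have $\mathbb E_\mu\Gamma^{\mathbf A}(h_n)\ge0$.

Form the assignments $h_f$ of Proposition 2.4(b). They also satisfy the equalities, and $\mathbb E_\nu\Gamma^{\mathbf B}(h_f)\ge0$. Choose a slice $S$ with $\mathbb E_{\nu|S}\Gamma^{\mathbf B}(h_f)\ge0$. Define
$$\Phi_S=\sum_{f\in S}(\nu|S)(f)\,\Pi(\mathbf x_f),\qquad \mathbf x_f(\mathbf a)=(t,f^{(\mathbf a)})\ \text{ for }\mathbf a:N\to A'_t .$$

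For a shared variable $v$, the value $h_f(v)$ depends only on the unary minor of $f$, which is constant on $S$. For $v\in V_t$ we have
$$h_f(\mathbf a,v)=f^{(\mathbf a)}\big(a'\mapsto h(a',v)\big),$$
which depends only on $\mathbf x_f(\mathbf a)$ and $v$. So the $h_f$ combine into an assignment of $\Gamma(\Phi_S)$ with nonnegative value.

Hence $\Phi_S$ is not a no-instance, and it has an assignment $\lambda$ in $\mathbf B'$ with nonnegative value. Put $\xi(f)=\lambda\circ\mathbf x_f$. Each $\xi(f)$ is feasible for $\Phi_\rho$, so it lies in $\mathcal M_{T'}^{(N)}$. The map $\xi$ has the form (1), and $\xi(\nu|S)[\rho]=\Phi_S^{\mathbf B'}(\lambda)\ge0$. ∎

The next two examples separate valued minion homomorphisms, decodings of order one, and general decodings.

**Example 4.3 (Equal polymorphisms, no valued minion homomorphism).** Let $A=\mathbb Z_6$ and $B=\mathbb Z_2\sqcup\mathbb Z_3$. Take two crisp binary relations. One is $y=x+1$. The other is full on $A$ and says "in the same part" on $B$. Add unary symbols $\phi$ and $\psi=-\phi$ with $\phi^{\mathbf A}=1$. In $T$ let $\phi^{\mathbf B}=1$, and in $T'$ let $\phi^{\mathbf B}=p$ on $\mathbb Z_p$.

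The two minions coincide, and each function maps into one part $\mathbb Z_p$. Every weighting is a $1$-polymorphism of $T$. It is a $\kappa$-polymorphism of $T'$ exactly for $\kappa=\mathbb E\,p$. So $\mathrm{Pol}(T)=\mathrm{Pol}(T')$.

Consider $f_2=x+y+z\bmod2$ and $f_3=2x+2y\bmod3$. No function into $\mathbb Z_3$ is ternary and cyclic, because $f(2,4,0)=f(0,2,4)+2$. No function into $\mathbb Z_2$ is binary and commutative, because $f(3,0)=f(0,3)+3$. So a minor-preserving map sends $f_p$ to a function into $\mathbb Z_p$. Two weightings concentrated on $f_2$ and $f_3$ form a plurimorphism of $T$, but their images require $\kappa=2$ and $\kappa=3$. Thus there is no valued minion homomorphism from $T$ to $T'$.

**Example 4.4 (Order one is not enough).** Order $D$ and $E$ linearly. Let $\mu$ be uniform on $[2]$, and let $\nu$ give probability $\epsilon$ to a projection and $1-\epsilon$ to the minimum. This is a polymorphism of $\mathrm{GLC}_{D,E}(1,\epsilon)$ with a single slice.

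A decoder sends the minimum to a commutative function $f'$. Such a function violates one of the clauses $f'(0,1)\vee f'(1,0)$ and $\neg f'(0,1)\vee\neg f'(1,0)$, which both projections satisfy. So for $\delta<(1-\epsilon)/2$ there is no decoding of order one into $\mathbb P_\delta$, whatever $D$ and $E$ are. Theorem 5.2 gives one of higher order.

## 5 Homomorphisms to the projection minion

If $\mathrm{Pol}(T)\rightsquigarrow\mathbb P_\delta$ for all $\delta>0$, then $\mathrm{Pol}(T)$ has a weak homomorphism to $\mathbb P$. By Theorem 3.4, $\mathrm{PCSP}(T)$ is then NP-hard. The fixed no-instance is never used here, because the 3SAT patterns of Lemma 3.8 are satisfiable.

### 5.1 Repetition

For 3SAT and 3LIN we call a relation-matrix pair a *query*. We write it as $e=(R,\tau_1,\tau_2,\tau_3)$, with $R\subseteq\{0,1\}^3$ and $\tau_j:N\to\{0,1\}$. A Boolean function $f'$ *passes* $e$ if $(f'(\tau_j))_j\in R$. An element $n\in N$ passes $e$ if $\mathrm{proj}_n$ does.

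Let $f\sim\nu$ have arity $N^m$, let $\rho$ be a distribution on queries, and let $I\subseteq[m]$. Draw $e_i=(R_i,\tau_{i1},\tau_{i2},\tau_{i3})$ from $\rho$ for each $i\in I$, independently of each other and of $f$. Elements of $J=I\times[3]$ are *positions*. A *question* is a $k$-tuple $q$ of positions in distinct slots. Let $f_q$ be the minor of $f$ along
$$\mathbf n\mapsto\big((\tau_{ij}(n_i))_{(i,j)\in q},\ \mathbf n|_{[m]\setminus I}\big).$$

The next lemma is an analogue for decoders of the Feige–Kilian repetition theorem [12]. The guessing rule in its proof is a standard way to decode direct product codes; see [14].

**Lemma 5.1 (Repetition).** For all $\theta,\delta>0$ and $\Lambda\ge1$ there are $k$ and $K$ such that the following holds whenever $|I|=K$. Let $L$ assign to each function at most $\Lambda$ words in $\{0,1\}^k$. Let $y=y(f,\mathbf e)\in\prod_{i\in I}R_i\subseteq\{0,1\}^J$. Suppose that, for a uniform question $q$,
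$$\Pr_{f,\mathbf e,q}[\,y(q)\in L(f_q)\,]\ge\theta.$$
Then the output of some decoder passes a query from $\rho$ with probability at least $1-\delta$.

*Proof.* Put $\eta=\theta/4$. Choose $t$ and then $k$ so that
$$(1-\eta/2)^t+\frac1{k\eta^2}+\frac{t\Lambda}k\le\frac\delta{12}.$$
Let $K\ge\max(k^2,2tk)$ be large. Put $L_q=L(f_q)$ for questions, and $L_q=\emptyset$ for the other $q\in J^k$. At least half of $J^k$ consists of questions. So with probability at least $\eta$ the pair $(f,\mathbf e)$ is *good*, meaning that $y(q)\in L_q$ for at least an $\eta$ fraction of $q\in J^k$.

A *hint* is a sequence of $t$ triples $(q,l,v)\in J^k\times[k]\times\{0,1\}^k$. It guesses a bit at a position $p$ as follows. Go through the triples and the bits $c$ in a fixed order. Output the first $c$ with $v[l\mapsto c]\in L_{q[l\mapsto p]}$, or $0$ if there is none.

*Every good pair has an accurate hint.* Fix a good pair. Choose the triples independently, with $q$ and $l$ uniform and $v=y(q)$. Let $u_p$ be the probability that one triple accepts the bit $y(p)$, and $u'_p$ the probability that it accepts the other bit.

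For uniform $p$, the pair $(q[l\mapsto p],l)$ is uniform. The $k$ one-bit changes of a word are distinct, so $\mathbb E_pu'_p\le\Lambda/k$.

Let $\iota$ be the indicator of $y(q)\in L_q$. Then $u_p=\frac1k\sum_l\mathbb E[\iota\mid q_l=p]$ has mean at least $\eta$. By convexity and orthogonality,
$$\mathrm{Var}_p(u_p)\le\frac1k\sum_l\mathrm{Var}\big(\mathbb E[\iota\mid q_l]\big)\le\frac{\mathrm{Var}(\iota)}k\le\frac1{4k}.$$
Hence $u_p<\eta/2$ for at most a $1/(k\eta^2)$ fraction of positions.

A guess is right if some triple accepts the right bit and none accepts the wrong one. So the expected fraction of wrong guesses is at most $\delta/12$. Some hint therefore makes at most $\delta K/4$ wrong guesses.

*Without a decoder, accurate hints are unlikely.* Suppose that the conclusion fails, and fix any hint. Call a slot of $I$ *free* if it does not occur in the hint. There are at least $K/2$ free slots. A free slot $i$ *fails* if its three guesses violate $R_i$.

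The guess at $(i,j)$ has the form $\lambda(f^{(\tau_{ij},i)})$, where $\lambda$ depends only on the hint, on $i$, and on the queries in the other slots. Condition on those queries and on $f^{(-i)}$. Then $f$ is distributed as $\nu|S$ for a slice $S$, the query $e_i$ is independent of it, and $\lambda$ defines a decoder on $S$ by (1). So slot $i$ fails with conditional probability more than $\delta$.

This conditioning determines which other free slots fail. Hence the number of failures dominates a binomial variable with parameters $\lceil K/2\rceil$ and $\delta$. By Hoeffding's inequality, it is at most $\delta K/4$ with probability at most $e^{-\delta^2K/4}$.

There are $(k(6K)^k)^t$ hints. For large $K$, the probability that some hint has at most $\delta K/4$ failures is less than $\eta$. But every good pair has such a hint, a contradiction. ∎

### 5.2 Gap Label Cover

**Theorem 5.2 (Gap Label Cover).** For every $0<\epsilon\le1$ there are $D,E$ such that $\mathrm{Pol}(\mathrm{GLC}_{D,E}(1,\epsilon))\rightsquigarrow\mathbb P_\delta$ for all $\delta>0$.

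*Proof.* Let $\delta_0=1/4000$. We prove two statements.

(a) For all $\epsilon,\delta$ there are $D,E$ with $\mathrm{Pol}(\mathrm{GLC}_{D,E}(1,\epsilon))\rightsquigarrow\mathbb P_\delta$.

(b) For all $D,E$ we have $\mathbb P_{\delta_0}\rightsquigarrow\mathrm{Pol}(\mathrm{GLC}_{D,E}(1,\frac12))$.

Lemma 3.6 then gives the theorem, with $D,E$ independent of $\delta$, through the chain
$$\mathrm{Pol}(\mathrm{GLC}_{D,E}(1,\epsilon))\rightsquigarrow\mathbb P_{\delta_0}\rightsquigarrow\mathrm{Pol}(\mathrm{GLC}_{D',E'}(1,\tfrac12))\rightsquigarrow\mathbb P_\delta .$$

For (a), take $k,K$ from Lemma 5.1 with $\theta=\epsilon$ and $\Lambda=1$. Put $m=K$, $I=[m]$, $D=[7]^K$, and $E=\{0,1\}^k$. Identify the satisfying triples of each clause with $[7]$.

Let $(\mu,\nu)$ be a regular polymorphism of arity $N^m$. Let $\rho$ be a distribution on 3SAT queries that $n\sim\bar\mu$ passes with probability one. Since $\bar\mu$ has full support, the queries $\mathbf e$ define a map $\mathbf d:N^m\to\prod_iR_i=D$. Reading the positions of a question $q$ defines a map $\pi:D\to E$.

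For $f=(f_D,f_E)$ put $y=f_D(\mathbf d)$. For an $E$-ary function $g$ put $L(g)=\{g_E(\mathrm{id})\}$. Then $y(q)\in L(f_q)$ says that $\pi(f_D(\mathbf d))=f_E(\pi\mathbf d)$. By Proposition 2.4(a), this has probability at least $\epsilon$. Lemmas 5.1 and 3.5 give (a).

For (b) we use a long code test in the manner of [8], built from the linearity and not-all-equal tests [18, Chapter 7]. Write bits as $\pm1$. For a Boolean function $g$, let $\lambda(g)$ be the coordinate $d$ with Fourier coefficient $\hat g(\{d\})>0.98$ if there is one, and any coordinate otherwise. Define $\xi$ by (1) with $m=1$.

Let $(\mu,\nu)\in\mathbb P_{\delta_0}$ with $\mu$ of full support. Fix $\mathbf d:N\to D$ and $\pi:D\to E$. For $f\sim\nu$ put $g=f^{(\mathbf d)}$ and $g'=g^{(\pi)}$. By Proposition 2.4(a), $(\mu,\xi(\nu))$ is a polymorphism of $\mathrm{GLC}_{D,E}(1,\frac12)$ once we show that $\pi(\lambda(g))=\lambda(g')$ with probability at least $\frac12$. Consider five checks:

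- $g(x)g(x')=g(xx')$ for uniform $x,x'$, and the same for $g'$;
- $g(x),g(x'),g(x'')$ are not all equal, where the coordinates of $(x,x',x'')$ are independent uniform not-all-equal triples, and the same for $g'$;
- $g(x)\,g(x\cdot(z\circ\pi))=g'(z)$ for uniform $x,z$.

For fixed inputs, each check is a conjunction of at most four queries that all $n\in N$ pass. So it fails with probability at most $4\delta_0$. By Markov's inequality, with probability at least $1-2000\delta_0=\frac12$ over $f$, all five checks have failure rate below $0.01$.

For such $f$, the first check gives $\sum_S\hat g(S)^3>0.98$, so $\hat g(S)>0.98$ for some $S$. The second check succeeds with probability $\frac34-\frac34\sum_{S'}(-\frac13)^{|S'|}\hat g(S')^2$. If $|S|\ne1$, this is at most $\frac34+\frac{0.04}4+\frac1{36}<0.99$. So $|S|=1$, and $g$ is $0.01$-close to the projection onto $\lambda(g)$. The same holds for $g'$. If $\pi(\lambda(g))\ne\lambda(g')$, the last check would have failure rate at least $0.47$. This proves (b). ∎

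### 5.3 Unique Games

**Theorem 5.3 (Unique Games).** For every $0<\epsilon\le\frac12$ there is $W=\mathbb F_2^\ell$ such that $\mathrm{Pol}(\mathrm{UG}_W(1-\epsilon,\epsilon))\rightsquigarrow\mathbb P_\delta$ for all $\delta>0$.

The test below, the comparison of two noise operators, and the outline of the Fourier decoding follow [19]. The planting argument is a version of the covering property used in [15, 17]. Our task is to obtain a decoder from them, and Lemma 5.1 takes the place of parallel repetition.

We quote three results. All vector spaces are finite-dimensional over $\mathbb F_2$.

**Theorem 5.4 (Shortcode expansion [16]; for this form see [2, 11]).** For every $\alpha>0$ there are $r$ and $\alpha'>0$ with the following property. Let $\dim W$ be large enough, and let $\dim\mathcal A$ be large enough in terms of $\dim W$. Suppose that a nonempty $S\subseteq W\otimes\mathcal A$ satisfies $\Pr[P+a\otimes b\in S]\ge\alpha$ for independent uniform $P\in S$, $a\in W$, $b\in\mathcal A$. Then $S$ has density at least $\alpha'$ in a coset of $W'\otimes\mathcal A'$, for some subspaces $W'\le W$ and $\mathcal A'\le\mathcal A$ of codimension at most $r$.

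**Lemma 5.5 (Latent alphabet gadget [19]).** For every $p>0$ there is $r_*$ such that, for all large enough $\ell$, there are a space $V\supseteq W=\mathbb F_2^\ell$, a map $C:V\to W$, and a rational distribution $\chi$ on $V$ with these properties.

- $C(x+w)=C(x)+w$ for all $x\in V$ and $w\in W$.
- $\Pr[C(x+a)\ne C(x)]\le p$ for uniform $x$ and independent $a\sim\chi$.
- A subspace of $V^*$ whose restriction to $W$ has dimension at least $r_*$ vanishes on $a\sim\chi$ with probability at most $7/8$.

**Theorem 5.6 (Håstad's homomorphism [4, Section 5.2 and Appendix B]).** For $0<\eta\le\frac14$ and all $D,E$, there is a valued minion homomorphism from $\mathrm{3LIN}(1-\eta,\frac12+\eta)$ to $\mathrm{GLC}_{D,E}(1,16\eta^3)$.

We fix constants in the following order.

1. Take $t$ with $(7/8)^{2t}\le\epsilon^2/8$, and take $r_*$ for $p=\epsilon/(2t)$.
2. Put $\alpha=2^{-r_*}\epsilon^2/32$, and take $r,\alpha'$ from Theorem 5.4 applied to $\alpha^3$.
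3. Take $\ell$ large enough for Theorem 5.4 and Lemma 5.5, and with $2^{r-\ell}\le\alpha^2\alpha'/2$. Fix $W,V,C,\chi$, and put $\omega=2^{-\ell}$.

For an affine space $Y$, let $\mathcal A$ be the space of affine functions $Y\to\mathbb F_2$. Then $V\otimes\mathcal A$ is the space of affine maps $P:Y\to V$, and it contains $W$ as constant maps. Inner products of real functions on it use the uniform measure. Let $\mathsf NH(P)=\mathbb E\,H(P+ab)$, with $a\sim\chi$ and $b\in\mathcal A$ uniform. Define $\mathsf U$ in the same way with $a\in W$ uniform. For $a\in W$ and $y\in Y$ put
$$\widehat H(P,a,y)=\mathbb E_{b\in\mathcal A}\,H(P+ab)(-1)^{b(y)},\qquad H^*(P)=\max_{a,y}|\widehat H(P,a,y)|.$$

**Lemma 5.7 (Large coefficients).** There is $\gamma_0>0$ such that the following holds whenever $\dim Y$ is large enough. Let $H:V\otimes\mathcal A\to[0,1]$ satisfy $\sum_{w\in W}H(P+w)=1$ for all $P$, and $\|\mathsf N^tH\|^2\ge\omega\epsilon^2/4$. Then $\mathbb E\,H^*\ge\gamma_0$.

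*Proof.* Note that $\|H\|^2\le\mathbb EH=\omega$. In a basis of $\mathcal A$, a character is a tuple of functionals on $V$. Let its *rank* be the rank of their restrictions to $W$. Its eigenvalue for $\mathsf N$ is the probability that all of them vanish on $a\sim\chi$. Its eigenvalue for $\mathsf U$ is $2^{-\mathrm{rank}}$. So $H$ has Fourier weight at least $\omega\epsilon^2/8$ on ranks below $r_*$, and $\langle H,\mathsf UH\rangle\ge4\alpha\omega$.

Let $S_0=\{H\ge\alpha^2\}$, a set of measure at most $\omega/\alpha^2$. The part of $H$ outside $S_0$ has norm at most $\alpha\sqrt\omega$. Therefore $\langle1_{S_0},\mathsf U1_{S_0}\rangle\ge2\alpha\omega$.

Put $\gamma_1=\alpha^2\alpha'2^{-\ell r-1}$. Let $X$ be the union of all cosets of the spaces $W'\otimes\mathcal A$, $W'\le W$, on which $H^*$ has average at least $\gamma_1$. There are at most $2^{\ell^2}$ subspaces $W'$, so $X$ has measure at most $2^{\ell^2}\mathbb EH^*/\gamma_1$. It suffices to show that this measure exceeds $\alpha\omega/2$.

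Suppose not, and put $S=S_0\setminus X$. Then $\langle1_S,\mathsf U1_S\rangle\ge\alpha\omega\ge\alpha^3\,\mathbb E1_S$. The walk $\mathsf U$ stays within cosets of $W\otimes\mathcal A$, so Theorem 5.4 applies within one of them. It gives a coset $\mathcal C$ of some $W'\otimes\mathcal A'$ in which $S$ has density at least $\alpha'$. The average of $H$ on $\mathcal C$ is thus at least $\alpha^2\alpha'$.

Let $\mathcal C^+$ be the coset of $W'\otimes\mathcal A$ containing $\mathcal C$, with origin chosen in $\mathcal C$. The average of $H$ on $\mathcal C$ is the sum of the Fourier coefficients of $H|_{\mathcal C^+}$ at the characters trivial on $W'\otimes\mathcal A'$. There are at most $2^{\ell r}$ of these. Those that are also trivial on the constants $W'$ contribute the average of $H$ on $\mathcal C+W'$, which is at most $1/|W'|\le\alpha^2\alpha'/2$.

So some character $\psi$, with $\psi(a)=-1$ for a constant $a\in W'$, has coefficient at least $\gamma_1$. The character $b\mapsto\psi(ab)$ of $\mathcal A$ sends the constant $1$ to $-1$. It therefore equals $(-1)^{b(y)}$ for some $y\in Y$. Hence
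$$\gamma_1\le\mathbb E_{P\in\mathcal C^+}\psi(P)\widehat H(P,a,y)\le\mathbb E_{P\in\mathcal C^+}H^*(P).$$
Thus $\mathcal C^+\subseteq X$. But $\mathcal C^+$ meets $S$, a contradiction. ∎

*Proof of Theorem 5.3.* By Theorems 5.6 and 5.2 and Lemma 3.6, it suffices to find $0<\eta\le\frac14$ with
$$\mathrm{Pol}(\mathrm{UG}_W(1-\epsilon,\epsilon))\rightsquigarrow\mathrm{Pol}(\mathrm{3LIN}(1-\eta,\tfrac12+\eta)).$$

Put $\gamma=\gamma_0\epsilon\omega/2$. Take $k,K$ from Lemma 5.1 with $\theta=\gamma/4$, $\Lambda=16/\gamma^2$, and error $\frac14$. Let $m$ be a multiple of $K$, so large that Lemma 5.7 applies in dimension $2m$ and $(2|V|)^K\sqrt{K/m}\le\gamma/2$. Put $\eta=\epsilon/(2m)$.

Let $(\mu,\nu)$ be a regular polymorphism of arity $N^m$. Let $\rho$ be a distribution on 3LIN queries that $n\sim\bar\mu$ passes with probability at least $1-\eta$. By Lemma 3.5, it suffices to find a decoder whose output passes with probability at least $\frac34$.

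*The test.* Draw queries $e_1,\dots,e_m$ independently from $\rho$. They define the affine space $Y=\prod_iR_i\subseteq\mathbb F_2^{3m}$ and the map $\tau:N^m\to\mathbb F_2^{3m}$, $\tau(\mathbf n)=(\tau_{ij}(n_i))_{i,j}$.

Fix representatives of $V^3$ modulo the triples $(v,v,v)$. Include among them all triples with at most one nonzero entry; these are pairwise inequivalent. Every affine map $P:Y\to V$ has a unique *normal form* $v_0+\sum_{i,j}v_{ij}y_{ij}$ in which each $(v_{i1},v_{i2},v_{i3})$ is a representative. The normal form extends $P$ to a map $\tilde P$ on $\mathbb F_2^{3m}$. Put
$$\mathbf x_P=C\circ\tilde P\circ\tau:N^m\to W .$$
Then $\mathbf x_{P+w}=\mathbf x_P+w$ for $w\in W$.

Choose $P$ uniformly, obtain $P'$ from it by $t$ steps of $\mathsf N$, and choose $w,w'\in W$ uniformly. Check the unique constraint
$$f_D(\mathbf x_P+w)+w=f_E(\mathbf x_{P'}+w')+w'.$$
For $\mathbf n\sim\mu$, we have $\tau(\mathbf n)\in Y$ with probability at least $1-m\eta$. In that case $P(\tau(\mathbf n))$ is uniform, and each step changes its image under $C$ with probability at most $p$. So $\mathbf n$ passes with probability at least $1-m\eta-tp=1-\epsilon$. By Proposition 2.4(a), $f\sim\nu$ passes with probability at least $\epsilon$.

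For fixed $(f,\mathbf e)$ put $H(P)=\Pr_w[f_E(\mathbf x_P+w)=w]$, and define $H_D$ from $f_D$ in the same way. Then $H(P+c)=\Pr_w[f_E(\mathbf x_P+w)+w=c]$, so these values sum to one over $c\in W$. The probability of passing is
$$\omega^{-1}\langle H_D,\mathsf N^tH\rangle\le\omega^{-1/2}\|\mathsf N^tH\|.$$
It is at least $\epsilon/2$ with probability at least $\epsilon/2$ over $(f,\mathbf e)$, and then Lemma 5.7 applies.

Hence one fixed $a\in W$ satisfies $\mathbb E_{f,\mathbf e,P}\max_y|\widehat H(P,a,y)|\ge\gamma$. Let $y$ be a maximizer and $\sigma$ the sign of its coefficient, both functions of $(f,\mathbf e,P)$. Then
$$\mathbb E\big[\sigma\,H(P+ab)\,(-1)^{b(y)}\big]\ge\gamma.\tag{4}$$

*Planting a question.* Split $[m]$ into blocks of $K$ slots. Choose a block $I$ and a question $q$ in $I$ uniformly. Choose $P$ uniformly among the maps that do not depend on the slots of $I$. Choose $b$ uniformly among the affine functions that depend on those slots only through the positions of $q$.

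Relative to the uniform distribution, $(P,b)$ now has density $\frac Km\sum_I\psi_I$, where $\psi_I$ depends only on the linear parts of $P$ and $b$ in block $I$. Under the uniform distribution the $\psi_I$ are independent, have mean one, and are at most $(2|V|)^{2K}$. So the $L^1$ distance between the two distributions is at most $(2|V|)^K\sqrt{K/m}\le\gamma/2$. Under the new distribution, the left side of (4) is therefore at least $\gamma/2$.

Fix $I$, the queries outside $I$, and the coefficients of the normal form of $P$, so that this bound still holds. These choices are independent of $f$ and of the queries in $I$. Now $y$ depends only on $f$ and $(e_i)_{i\in I}$, and $q$ is a uniform question.

*The lists.* The function $b$ is a uniform affine function on $Y'=\{0,1\}^k\times\prod_{i\notin I}R_i$, whose first $k$ coordinates are read at the positions of $q$. By the choice of representatives, the normal form of $P+ab$ uses no other position in $I$. Thus $\mathbf x_{P+ab}$ is the map defining $f_q$, followed by a map that depends only on $b$ and the fixed data. It follows that $H(P+ab)=H'_{f_q}(b)$, where $H'_g$ is a $[0,1]$-valued function determined by $g$ and the fixed data.

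Let $L(g)$ consist of the first $k$ bits of those $y'\in Y'$ with
$$\big|\mathbb E_bH'_g(b)(-1)^{b(y')}\big|\ge\gamma/4.$$
By Parseval's identity, $|L(g)|\le16/\gamma^2$. The coefficient of $H'_{f_q}$ at the image of $y$ in $Y'$ has absolute value at most one, and at least $\gamma/2$ on average. Therefore $y(q)\in L(f_q)$ with probability at least $\gamma/4$. Lemma 5.1 gives the required decoder. ∎

## 6 Conclusion

Theorem 3.4 removes plurimorphisms from the reduction theorem for valued PCSPs. Decodings of order one describe gadget reductions exactly. Higher orders account for the hardness of Gap Label Cover and Unique Games, starting from a constant gap for 3SAT.

The basic PCP theorem remains an input, and it is the reason that Definition 3.3 tolerates errors only for projections. We do not know whether vanishing errors can be tolerated for every crisp target, which would be a PCP theorem for all promise CSPs. We also do not know a counterpart of Theorem 4.2 for higher orders.
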